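# The EGARCH quasi-likelihood estimator: inconsistent at infinite precision, asymptotically normal at finite precision

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing asymptotic theory for the quasi-maximum likelihood estimator (QMLE) of Nelson's EGARCH model covers the first-order model, with sign constraints and a contraction condition on the whole parameter set. We show that the expected general theorem is false. For every stationary Gaussian EGARCH$(p,q)$ process, the QMLE is almost surely inconsistent on all sufficiently large compact parameter sets, even under the usual sign constraints. We then show that limiting the numerical precision repairs it. With $b_n$ binary digits, $\log n\ll b_n\ll n$, and a suitable treatment of the initial value, it is strongly consistent for all orders, with no compactness, sign or contraction constraint. The only invertibility assumption is that one Lyapunov exponent is negative at the true parameter. If the innovations have all moments and $b_n=n^{o(1)}$, the estimator is asymptotically normal whenever the information matrix is finite. Beyond that threshold, the persistence parameter of the first-order model is estimated faster than $n^{-1/2}$.

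## 1. Setting and results

Let $(\eta_t)$ be iid with $E\eta=0$, $E\eta^2=1$ and $E|\eta|^{-a}<\infty$ for some $a>0$. The last condition holds for any bounded density. Put $\mathcal F_t=\sigma(\eta_s:s\le t)$. For $p,q\ge1$, the EGARCH$(p,q)$ model of Nelson [7] is
$$X_t=e^{h_t/2}\eta_t,\qquad h_t=\theta_0'Z_t,$$
$$Z_t=(1,h_{t-1},\dots,h_{t-p},\eta_{t-1},\dots,\eta_{t-q},|\eta_{t-1}|,\dots,|\eta_{t-q}|)'.$$
Write $\theta=(\omega,\beta,\gamma,\delta)$ and $r=\max(p,q)$, and pad $\beta,\gamma,\delta$ with zeros to vectors of $\mathbb R^r$. Throughout, $1-\sum_j\beta_{0j}z^j\ne0$ for $|z|\le1$, and $(h_t)$ is the stationary solution. It is a moving average with geometrically decaying coefficients.

Given $X_{1-r},\dots,X_n$ and an initial value $x=(g_{1-r},\dots,g_0)$, the filter $g_t=g_t(\theta,x)$ is
$$g_t=\omega+\sum_{j=1}^r\Big\{\beta_jg_{t-j}+(\gamma_jX_{t-j}+\delta_j|X_{t-j}|)e^{-g_{t-j}/2}\Big\}.\tag{1}$$
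The QMLE minimizes $Q_n=\sum_{t=1}^n\ell_t$, where $\ell_t=g_t+X_t^2e^{-g_t}$.

Let $\iota=(1,0,\dots,0)'\in\mathbb R^r$, and let $N$ be the shift $Nv=(v_2,\dots,v_r,0)'$. The linearization of (1) along the true path is governed by the iid matrices
$$A_t=N+\big(\beta_0-\tfrac12\gamma_0\eta_t-\tfrac12\delta_0|\eta_t|\big)\iota',\qquad \lambda=\lim_{t\to\infty} t^{-1}E\log\|A_t\cdots A_1\|.$$
If $\lambda<0$, the gradient of the log-volatility is the stationary solution of
$$\dot h_t=Z_t+\sum_{j=1}^r\big(\beta_{0j}-\tfrac12\gamma_{0j}\eta_{t-j}-\tfrac12\delta_{0j}|\eta_{t-j}|\big)\dot h_{t-j}.\tag{2}$$
The information matrix is $J=E\dot h_t\dot h_t'$. We call it finite if $E|\dot h_t|^2<\infty$.

### Previous results

Straumann and Mikosch [9] proved consistency for EGARCH(1,1) under a uniform contraction condition. Wintenberger [10] weakened it to the requirement that every $\theta$ in a compact parameter set satisfy $0\le\beta<1$, $\delta\ge|\gamma|$ and
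$$E\log\max\Big\{\beta,\ \tfrac12(\gamma X_0+\delta|X_0|)e^{-\omega/(2(1-\beta))}-\beta\Big\}<0,\tag{3}$$
or an empirical version of (3). He obtained asymptotic normality when also $E\eta^4<\infty$ and $EA_0^2<1$. Blasques, Gorgi, Koopman and Wintenberger [2] extended the method to other observation-driven models.

Condition (3) excludes ordinary parameter values. For Gaussian $\eta$ and $(\beta_0,\gamma_0,\delta_0)=(0.98,0,0.2)$, its left side at $\theta_0$ is at least
$$\log(\delta_0/4)+E\log|\eta|+\frac{\delta_0E|\eta|}{2(1-\beta_0)}\approx0.36,$$
although $EA_0^2\approx0.81$.

Sorokin [8] showed, for the sign-constrained first-order model with a regular innovation density, that the filter at $\theta_0$ recovers the volatility if $\lambda<0$ and fails to if $\lambda>0$. Martinet and McAleer [5] gave sufficient invertibility conditions for higher orders. Zaffaroni [11] developed a Whittle estimator, which avoids the filter. Francq, Wintenberger and Zakoïan [3] give the lack of a QMLE theory for general EGARCH models as a main reason to regard log-GARCH as more tractable. To my knowledge this gap has remained open.

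### The exact QMLE is inconsistent

**Theorem 1.** Suppose $\eta$ has a density $f$ with $(1+|z|)f(z)$ bounded, $0$ lies in its support, and $Ee^{s|\eta|}<\infty$ for all $s$. Let $\theta_0$ be any stationary parameter. Fix an initial value $x$, a number $\beta_*\in(0,1)$ and a compact set $\mathcal K$ of parameters.

There are $c>0$ and a deterministic compact arc $\Gamma$ such that, almost surely for all large $n$,
$$\min_\Gamma Q_n\le\min_{\mathcal K}Q_n-cn.$$
On $\Gamma$ we have $\beta_1=\beta_*$ and $\delta_1>0$, and all other $\beta_j,\gamma_j,\delta_j$ vanish. For some constant $C$, the conclusion persists when the points of $\Gamma$ are rounded to $\lceil Cn\rceil$ binary places.

Take $\mathcal K$ to be any closed ball around $\theta_0$. On every compact parameter set containing $\Gamma$, the QMLE eventually stays outside that ball. This applies to the Gaussian EGARCH(1,1) model on $\{|\omega|\le M,\ 0\le\beta\le0.99,\ |\gamma|\le\delta\le M\}$ for all large $M$, even when $\theta_0$ satisfies (3).

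### The finite-precision QMLE

Let $\Theta$ be any set with $\theta_0$ in its interior; $\Theta=\mathbb R^{1+p+2q}$ is allowed. Let $b_n$ be integers with
$$b_n/\log n\to\infty,\qquad b_n/n\to0,$$
for example $b_n=\lceil\log^2n\rceil$. A *grid point* is a vector whose coordinates are multiples of $2^{-b_n}$ in $[-2^{b_n},2^{b_n}]$. Put $m=\lfloor n/\log n\rfloor$. We consider two estimators $\hat\theta_n$, with ties broken by any measurable rule.

* **(E) Estimated initial value.** Minimize $n^{-1/2}\sum_{t\le m}\ell_t+\sum_{m<t\le n}\ell_t$ over grid points $(\theta,x)$ with $\theta\in\Theta$.
* **(F) Fixed initial value.** Fix $x$ and minimize $Q_n$ over grid points $\theta\in\Theta$. For this version only, assume that $g_t(\theta_0,x)-h_t\to0$ in probability.

Theorems 2–4 hold for both versions. They assume **$\lambda<0$** and the identifiability condition

**(ID)** the coordinates of $Z_t$ are linearly independent random variables.

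Condition (ID) is necessary: if $u'Z_t=0$, then $\theta_0$ and $\theta_0+u$ describe the same process.

**Theorem 2.** We have $\hat\theta_n\to\theta_0$ almost surely. If $E|\eta|^\nu<\infty$ with $\nu\ge4$, then $|\hat\theta_n-\theta_0|=O(n^{1/\nu-1/2}b_n^{1/2})$ almost surely.

Write $(M_\kappa)$ for the condition that $E|\eta|^\kappa<\infty$ and $E\|A_k\cdots A_1\|^\kappa<1$ for some $k$.

**Theorem 3.** (a) $J$ is finite if and only if $E(A_0\otimes A_0)$ has spectral radius less than one. It is then positive definite.

(b) Let $b_n=n^{o(1)}$. If $\eta$ has all moments and $J$ is finite, then
$$\sqrt n(\hat\theta_n-\theta_0)\Rightarrow\mathcal N\big(0,(E\eta^4-1)J^{-1}\big),$$
and the fitted filter satisfies $g_{n+1}-h_{n+1}=O_P(n^{-1/2})$. More generally, both conclusions hold if $E|\eta|^\nu<\infty$ and $(M_\kappa)$ holds, where $0<\kappa\le\nu$ and $1/\kappa+1/\nu<1/2$.

**Theorem 4.** Let $p=q=1$ and $b_n=n^{o(1)}$, and let $\eta$ have a density and all moments. Suppose $EA_0^2>1$, and take any $\kappa\in(0,2)$ with $E|A_0|^\kappa>1$. Then almost surely $|\hat\beta_n-\beta_0|\le n^{-1/\kappa}$ for all large $n$.

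This regime occurs, for instance, for Gaussian $\eta$ with $\beta_0=\gamma_0=0$ and $2<\delta_0<3.7$.

The extra assumption in (F) is automatic under the usual sign constraints. The next statement extends the positive half of Sorokin's criterion to all orders.

**Proposition 5.** Suppose $\lambda<0$, $0$ lies in the support of $\eta$, and $\beta_{0j}\ge0$, $\delta_{0j}\ge|\gamma_{0j}|$ for all $j$. Then $g_t(\theta_0,x)-h_t\to0$ almost surely, for every $x$.

The positive results do not cover $\lambda\ge0$. Theorem 3 needs more than the four moments used in [10], and Theorem 4 gives a rate but no limit law.

That dynamical models of positive entropy can overfit noise was shown in a signal-plus-noise setting by McGoff and Nobel [6]. Controlling a likelihood by a union bound over discretized parameters is classical [1]. The proof of Theorem 4 uses the exponential tilting familiar from Kesten's theory of random recursions [4].

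Below, $c$ and $C$ denote positive constants that may change from line to line.

## 2. Proof of Theorem 1

Put $y_t=\log X_t^2$, $z_t=g_t-y_t$ and $\varphi(z)=z+e^{-z}-1\ge0$. Then
$$Q_n=\sum_{t\le n}(1+y_t)+\sum_{t\le n}\varphi(z_t).$$
We show that the average of $\varphi(z_t)$ is bounded below on $\mathcal K$, but can be made arbitrarily small on a suitable arc. On that arc, the digits of the parameter let the filter anticipate $X_t^2$.

### 2.1 The lower bound on $\mathcal K$

If $\theta\in\mathcal K$ and $|z_{t-j}|\le1$ for $0\le j\le r$, then (1) gives
$$|y_t|\le C_{\mathcal K}\Big(1+\sum_{j=1}^r|y_{t-j}|\Big).$$
This inequality fails with some probability $\pi>0$, because $y_t=h_t+\log\eta_t^2$ and $\log\eta_t^2$ is unbounded and independent of $\mathcal F_{t-1}$. Since $\varphi(z)\ge1/e$ for $|z|\ge1$, the ergodic theorem gives
$$\liminf_n\min_{\mathcal K}\frac1n\sum_{t\le n}\varphi(z_t)\ge\frac{\pi}{e(r+1)}=:2\varepsilon\quad\text{a.s.}$$
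It therefore suffices to construct $\Gamma$ with
$$\limsup_n\min_\Gamma\frac1n\sum_{t\le n}\varphi(z_t)\le\varepsilon\quad\text{a.s.}\tag{4}$$

### 2.2 The arc

In this section write $\beta=\beta_*$. Let $L$ be large; no constant will depend on $L$. Put $\mu=L-2\log((1-\beta)L)$, and define $\Gamma$ by
$$\omega=(1-\beta)(s-\mu),\qquad\delta_1=(1-\beta)Le^{s/2},\qquad|s|\le1/L.$$
In the variable $G_t=g_t+\mu-s$, the filter becomes
$$G_{t+1}=f_t(G_t),\qquad f_t(G)=\beta G+e^{(L+y_t-G)/2}.$$
The maps $f_t$ preserve $(0,\infty)$ and do not depend on $s$. Varying $s$ moves $G_0$ over an interval of length $2/L$ inside $[L/2,2L]$. Thus choosing a point of $\Gamma$ amounts to choosing an orbit of $(f_t)$ that starts in this interval. Moreover,
$$z_t=G_t-\mu-y_t+s=s-2\log\frac{G_{t+1}-\beta G_t}{(1-\beta)L}.\tag{5}$$
Define the *cost* of an orbit at time $t$ as $\max_{|s|\le1/L}\varphi(G_t-\mu-y_t+s)$.

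Let $W=[(1-\alpha)L,(1+\alpha)L]$. Fix $\alpha\in(0,1/4)$ so small that $\beta(1+\alpha)(1+2\alpha)<1-\alpha$ and, for large $L$, the cost at $t$ is at most $\varepsilon/2$ whenever $G_t,G_{t+1}\in W$. This is possible by (5).

Call $t$ *good* if $|y_t|\le\alpha L/2$, and *bad* otherwise. For large $L$,
$$y_t\le\alpha L/2\ \Longrightarrow\ f_t((1+\alpha)L)\le(1-\alpha)L,\tag{6}$$
$$t\text{ good and }G\le(1-\alpha)L\ \Longrightarrow\ e^{(L+y_t-G)/2}\ge e^{\alpha L/4}.\tag{7}$$
In particular, $f_t\ge\beta L/2$ on $(0,\infty)$ when $t$ is good.

We also need a crude bound valid at all times. Put
$$\Xi_t=C\Big(1+|y_t|+X_t^2+\sum_{i\ge0}\beta^i|X_{t-1-i}|\Big).$$
This stationary sequence has all moments, because $h_t$ has all exponential moments. Since $f_t(G)\le\beta G+e^{L/2}|X_t|$ and $e^{-z_t}\le e^{L+1}X_t^2$, every orbit started in $[L/2,2L]$ satisfies from then on
$$G_t\le e^L\Xi_t,\qquad\text{cost at }t\le e^L\Xi_t.\tag{8}$$

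### 2.3 Intervals grow until they cover $W$

**Lemma 6.** Let $I_0\subset[L/2,2L]$ be a deterministic closed interval of length at least $1/L$. Put $I_{t+1}=f_t(I_t)$ and
$$T=\min\{t\ge1:\ t\text{ is good and }I_t\supset W\}.$$
For large $L$ and all $n\ge4L^2$, we have $P(T>n)\le Ce^{-cn/L}$.

*Proof.* Write $I_t=[a_t,a_t+l_t]$; this interval is $\mathcal F_{t-1}$-measurable. Its *relative length* $\Delta_t=l_t/(1+a_t)$ is a quantity that increases under inclusion of intervals. Put $l_t'=\alpha\beta l_t/2$.

The secant slopes of $f_t$ over $I_t$ and over $[a_t+l_t'/2,a_t+l_t']$ both have the form $\beta(1-v|\eta_t|)$, with $v>0$ being $\mathcal F_{t-1}$-measurable. Let $\chi_t\ge0$ be the least number such that both slopes have modulus at least $\beta e^{-\chi_t}$. Since $\log|\eta|$ has a bounded density,
$$P(\chi_t>z\mid\mathcal F_{t-1})\le Ce^{-z}.\tag{9}$$
At all times,
$$l_{t+1}\ge\beta e^{-\chi_t}l_t,\qquad\log(1+a_{t+1})\le\log(1+a_t)+L+|y_t|.\tag{10}$$

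We follow the potential
$$\Phi_t=\log\Delta_t-\frac{C_1}L\log(1+a_t),$$
with $C_1$ chosen below. Work on $\{T>n\}$. Starting at time $0$, divide time into moves of one or two steps, until a time $n'\in\{n,n+1\}$ is reached. The move starting at $t<n$ has one of three types.

*Rough move: one of $t-1,t,t+1$ is bad.* Take one step. By (10), $\Phi$ falls by at most $3(L+|y_t|)+\chi_t$.

*Descent: the move is not rough and $a_t\ge(1+\alpha)L$.* Take one step. Here $f_t'\ge\beta-e^{-\alpha L/4}$ on $I_t$, and $a_{t+1}\le\beta a_t+1$. Hence $\Delta_{t+1}\ge(1-C/L)\Delta_t$, while $\log(1+a)$ falls by at least $c$. Choose $C_1$ so that $\Phi$ rises by at least $1/L$.

*Expansion: the move is not rough and $a_t<(1+\alpha)L$.* Here $a_t\ge\beta L/2$. If $a_t+l_t\ge2L/\beta$, then (6) gives $I_{t+1}\supset W$, contrary to $T>n$. So $l_t\le2L/\beta$, and
$$cL\Delta_t\le l_t'\le\alpha L.$$
Put $\varrho_t(G)=e^{(L+y_t-G)/2}/(\beta G)$, a decreasing function. Then $f_t=\beta G(1+\varrho_t)$ and
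$$(\log f_t)'=\frac{1/G-\varrho_t/2}{1+\varrho_t}\le-\frac\alpha4\qquad\text{where }\varrho_t\ge\alpha\text{ and }G\ge\beta^2L/2.$$
An interval of length $l$ in this steep region therefore has an image of relative length at least $\alpha l/8$. There are two cases.

* If $\varrho_t(a_t+l_t'/2)\ge\alpha$, apply this to $[a_t,a_t+l_t'/2]$ and take one step. We get $\Delta_{t+1}\ge cL\Delta_t$.
* Otherwise $\varrho_t<\alpha$ on $[a_t+l_t'/2,a_t+l_t']$. By the choice of $\alpha$, the image of this interval lies in $[\beta^2L/2,(1-\alpha)L]$, and it has length at least $\beta e^{-\chi_t}l_t'/2$. By (7) it lies in the steep region of $f_{t+1}$. Take two steps. We get $\Delta_{t+2}\ge cLe^{-\chi_t}\Delta_t$.

In both cases $\log(1+a)$ rises by at most $4L$. So an expansion raises $\Phi$ by at least $\log L-C-\chi_t$.

By (9), choose $C_0>0$ with $E[e^{(\chi_t-C_0)/2}\mid\mathcal F_{t-1}]\le1$. Define
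$$S_1=\sum_{t=0}^{n-1}1_{\{a_t<(1+\alpha)L\}}(\chi_t-C_0),\quad S_2=\sum_{t=0}^{n-1}(\chi_t-L)^+,\quad S_3=\sum_{t=-1}^n(|y_t|-\alpha L/4)^+.$$
The sum of $\chi_t$ over expansions is at most $S_1$, plus $2C_0$ per expansion, plus $C_0$ per rough move. For rough moves use $\chi_t\le L+(\chi_t-L)^+$. The sum of $L+|y_t|$ over rough moves is at most $CS_3$. Since $\log L-C-2C_0\ge2/L$ for large $L$, adding up the moves gives
$$\Phi_{n'}-\Phi_0\ge n/L-S_1-S_2-CS_3.$$
Also $\Phi_0\ge-L$, and $\Phi_{n'}\le L+\log\Xi_{n'}$ by (8). So for $n\ge4L^2$, the event $T>n$ implies
$$S_1+S_2+CS_3+\log\max(\Xi_n,\Xi_{n+1})\ge n/(2L).\tag{11}$$

By (9), $Ee^{S_1/2}\le1$ and $Ee^{S_2/2}\le(1+Ce^{-L})^n$. For $S_3$, note that $|y_t|\le\sum_{j\ge0}w_jU_{t-j}$, where the weights $w_j\ge0$ sum to one and $U_t=C(1+|\eta_t|+|\log\eta_t^2|)$. The $U_t$ are iid with an exponential moment. Convexity gives
$$Ee^{cS_3}\le\sum_jw_j\,E\exp\Big(c\sum_{t=-1}^n(U_{t-j}-\alpha L/4)^+\Big)\le(1+Ce^{-c'L})^{n+2}.$$
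By Markov's inequality, each of the four terms in (11) reaches $n/(8L)$ with probability at most $Ce^{-cn/L}$. ∎

### 2.4 Construction of a cheap orbit

Fix an integer $k\ge40/\alpha$. For a good time $t$, let $t'$ be the next good time. Call $t$ *regular* if $t'\le t+k$ and $y_j<0$ for all $t<j<t'$. Call the other good times *irregular*. For large $L$,
$$P(t\text{ irregular})\le kP(y_0>\tfrac{\alpha L}2)+kP(h_0<-\tfrac{\alpha L}4)+P(\log\eta^2<-\tfrac{\alpha L}4)^k\le e^{-4L}.\tag{12}$$
Indeed, the first two terms decay faster than any exponential, and the third is at most $(Ce^{-\alpha L/8})^k$.

To each good $t$ we attach a duration $T_t\ge1$ and a number $\mathcal C_t$ with the following property:

> The time $t+T_t$ is good, and every point of $W$ is reached at that time by an orbit that starts in $W$ at time $t$ and has total cost at most $\mathcal C_t$ over $[t,t+T_t)$.

*Regular $t$.* Take $T_t=t'-t$ and construct the orbit backwards from $G_{t'}\in W$. For $t<j<t'$, use (6), the bound $f_j(G)\ge\beta G$ and the intermediate value theorem to find a preimage $G_j\in[(1+\alpha)L,G_{j+1}/\beta]$. Then $G_{t+1}\in[(1-\alpha)L,2L\beta^{-k}]$. By (6) and (7), it has a preimage $G_t\in W$.

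If $t'=t+1$, take $\mathcal C_t=\varepsilon/2$. Otherwise (5) gives $e^{-z_j}\le C$ and $z_j\le CL+|y_j|$ along the orbit, so we may take $\mathcal C_t=C\sum_{0\le j<k}(L+|y_{t+j}|)$.

*Irregular $t$.* Let $T_t$ be the waiting time of Lemma 6 for the interval $W$ started at time $t$. By (8), we may take $\mathcal C_t=e^L\sum_{0\le j<T_t}\Xi_{t+j}$.

Put $\mathcal C_t=0$ for bad $t$. The sequence $(\mathcal C_t)$ is stationary and ergodic. The Cauchy–Schwarz and Hölder inequalities, (12) and Lemma 6 give
$$\begin{aligned}E\mathcal C_0&\le\frac\varepsilon2+CL\,P(1\text{ is bad})^{1/2}+e^L\|\Xi_0\|_3\,e^{-4L/3}\sum_{j\ge0}P(T>j)^{1/3}\\&\le\frac\varepsilon2+CLe^{-cL}+CL^2e^{-L/3}.\end{aligned}$$
Fix $L$ so large that this is at most $\varepsilon$.

By Lemma 6, the images of the initial interval cover $W$ at an almost surely finite good time $t_0$. By compactness, the cost before $t_0$ is bounded by a finite random variable. Put $t_{i+1}=t_i+T_{t_i}$. Given $n$, take $t_i>n$ and any point of $W$ at time $t_i$, and join the orbit segments backwards down to time $0$. This selects a point of $\Gamma$ with
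$$\sum_{t\le n}\varphi(z_t)\le O(1)+\sum_{t=1}^n\mathcal C_t.$$
The ergodic theorem gives (4).

It remains to treat rounding. On a small compact neighbourhood of $\Gamma$ in the coordinates $(\omega,\beta_1,\delta_1)$, the filter is bounded below by a constant, and it is almost surely $O(n)$ for $t\le n$. There,
$$|\nabla g_{t+1}|\le C(1+|X_t|)|\nabla g_t|+C(1+|g_t|+|X_t|).$$
By the ergodic theorem, $|\nabla Q_n|\le e^{C'n}$ on this neighbourhood for all large $n$, with $C'$ deterministic. Rounding to $\lceil2C'n\rceil$ binary places thus changes $Q_n$ by $o(1)$. This proves Theorem 1. ∎

## 3. Consistency at finite precision

Write $\xi=(\theta,x)$, $u=\theta-\theta_0$ and $d_t=g_t(\xi)-h_t$. Put
$$\zeta(d,\eta)=d+\eta^2(e^{-d}-1),\qquad\psi(d)=\min(d^2,1).$$
Then $\ell_t=h_t+\eta_t^2+\zeta(d_t,\eta_t)$, and $E\zeta(d,\eta)=\varphi(d)\ge c\psi(d)$. For a time interval $I$, let
$$R_I(\xi)=\sum_{t\in I}\zeta(d_t,\eta_t),\qquad\Psi_I(\xi)=\sum_{t\in I}\psi(d_t).$$
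The next two lemmas require no stability of the filter.

**Lemma 7 (a good likelihood forces tracking).** There are $c>0$ and random $\rho_n\ge1$ such that
$$R_I(\xi)\ge c\Psi_I(\xi)-\rho_n$$
for all candidates $\xi$ in (E) or (F) and all intervals $I\subset[1,n]$. Almost surely $\rho_n=o(n)$. If $E|\eta|^\nu<\infty$ with $\nu\ge4$, then almost surely $\rho_n=O(n^{2/\nu}b_n)$.

*Proof.* We have $\zeta(d,\eta)\ge1+\log\eta^2-\eta^2$, which is integrable, and $\zeta(d,\eta)\to\infty$ as $|d|\to\infty$. By monotone convergence there is $d_*\ge1$ such that
$$\zeta_*(\eta)=\min\Big(2,\inf_{|d|\ge d_*}\zeta(d,\eta)\Big)$$
has mean at least $1$. Let $\tilde\zeta$ equal $\zeta$ for $|d|\le d_*$ and $\zeta_*$ otherwise. With $\Lambda=C(1+\eta^2+|\log\eta^2|)$, and for some $c>0$,
$$\zeta\ge\tilde\zeta,\qquad E\tilde\zeta(d,\eta)\ge2c\psi(d),\qquad|\tilde\zeta|\le\psi(d)^{1/2}\Lambda.$$

For $K\ge1$ put
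$$\tau_K=E\Lambda1_{\{\Lambda>K\}},\qquad v_K=1+E\Lambda^21_{\{\Lambda\le K\}},\qquad s=\min(1/K,\,c/v_K).$$
Let $V_t=\tilde\zeta(d_t,\eta_t)1_{\{\Lambda_t\le K\}}$. For deterministic $\xi$, the variable $d_t$ is $\mathcal F_{t-1}$-measurable. Since $e^{-z}\le1-z+z^2$ for $|z|\le1$,
$$E[e^{-sV_t}\mid\mathcal F_{t-1}]\le\exp\{-s(c\psi(d_t)-\tau_K)\}.$$
There are at most $e^{Cb_n}$ pairs $(\xi,I)$. By Markov's inequality and a union bound, with probability at least $1-n^{-2}$ all of them satisfy
$$c\Psi_I-R_I\le n\tau_K+\sum_{t\le n}\Lambda_t1_{\{\Lambda_t>K\}}+Cb_n(K+v_K).$$

Define $\rho_n=1+\max_{\xi,I}(c\Psi_I-R_I)^+$. For fixed $K$, the Borel–Cantelli lemma gives $\limsup\rho_n/n\le2\tau_K$. Letting $K\to\infty$ gives $\rho_n=o(n)$.

For the last claim take $K=n^{2/\nu}$. Since $E\Lambda^{\nu/2}<\infty$, we have $n\tau_K\le CK$ and $v_K\le C$, and almost surely $\max_{t\le n}\Lambda_t\le K$ for large $n$. ∎

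**Lemma 8 (tracking identifies the parameter).** Almost surely, for all large $n$ and simultaneously for all $(\theta,x)$,
$$\Psi_{(m,n]}(\theta,x)\ge cn\,\psi(|u|).$$

*Proof.* Equation (1) reads $g_t=\theta'\tilde Z_t$, where $\tilde Z_t$ is obtained from $Z_t$ by replacing $h_s$ with $h_s+d_s$ and $\eta_s$ with $\eta_se^{-d_s/2}$. Hence
$$u'Z_t=d_t-\theta'(\tilde Z_t-Z_t).$$
It follows that
$$(u'Z_t)^21_{\{|Z_t|\le K\}}\le C_K(1+|u|)^2\sum_{j=0}^r\psi(d_{t-j}).$$
Indeed, this comes from the identity when all $|d_{t-j}|\le1$, and it is trivial otherwise. By (ID), $EZ_tZ_t'1_{\{|Z_t|\le K\}}$ is positive definite for large $K$. Sum over $m+r<t\le n$ and apply the ergodic theorem to this matrix. ∎

### Local stability

Define the state vector
$$s_t=\omega\iota+\sum_{j=1}^rN^{j-1}\big\{\beta g_{t-j}+(\gamma X_{t-j}+\delta|X_{t-j}|)e^{-g_{t-j}/2}\big\},$$
whose first coordinate is $g_t$. Let $e_t$ be $s_t$ minus the same expression at $(\theta_0,h)$. Then $d_t=\iota'e_t$ and $e_{t+1}=F_t(e_t,u)$, where
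$$F_t(e,u)=Ne+\beta\,\iota'e+(\gamma\eta_t+\delta|\eta_t|)\big(\exp(-\iota'e/2)-1\big)+B_tu,$$
$$B_tu=u_\omega\iota+u_\beta h_t+u_\gamma\eta_t+u_\delta|\eta_t|.$$
Put $Y_t=2(1+|\eta_t|+|h_t|)$, so that $\|B_t\|\le Y_t$. If $|u|,|d_{t-1}|,\dots,|d_{t-r}|\le1$, then
$$|e_t|\le C\sum_{j=1}^rY_{t-j}(|u|+|d_{t-j}|).\tag{13}$$

Assume $(M_\kappa)$. When $\lambda<0$ this holds for small $\kappa>0$, because $E\log\|A_k\cdots A_1\|<0$ for some $k$. Define
$$\mathcal M_t=\{M:\|M-A_t\|\le\varepsilon_0(1+|\eta_t|)\},\qquad\Pi_{s,t}=\sup_{M_j\in\mathcal M_j}\|M_{t-1}\cdots M_s\|,$$
with $\Pi_{t,t}=1$. The variable $\Pi_{s,t}$ depends only on $\eta_s,\dots,\eta_{t-1}$ and is submultiplicative. By dominated convergence, we can fix $\varepsilon_0>0$ with $E\Pi_{0,k}^\kappa<1$. Then
$$E\Pi_{s,t}^\kappa\le Ce^{-c(t-s)}.\tag{14}$$
So the stationary sequences
$$\Pi_s^*=\sup_{t\ge s}\Pi_{s,t},\qquad H_t=\sum_{s<t}\Pi_{s+1,t}Y_s\ge1$$
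have finite $\kappa$-th moments. The variable $H_t$ is $\mathcal F_{t-1}$-measurable, and $\max_{1\le t\le n+1}H_t=o(n^{1/\kappa})$ almost surely.

**Lemma 9.** There is $\epsilon\in(0,1/2)$ with the following properties. If $|e_\tau|\Pi_\tau^*\le\epsilon$ and $|u|\max_{\tau\le t\le n+1}H_t\le\epsilon$, then
$$|e_t|\le\Pi_{\tau,t}|e_\tau|+|u|H_t\le2\epsilon\qquad(\tau\le t\le n+1).$$
Two solutions with the same $u$, $|u|\le\epsilon$, that stay in the ball of radius $2\epsilon$ satisfy $|e_t-\tilde e_t|\le\Pi_{\tau,t}|e_\tau-\tilde e_\tau|$.

*Proof.* For $|e|,|u|\le1$ we have $\|\partial_eF_t-A_t\|\le C(|e|+|u|)(1+|\eta_t|)$. Choose $\epsilon$ so that $\partial_eF_t\in\mathcal M_t$ for $|e|,|u|\le2\epsilon$. As $\mathcal M_t$ is convex, on that set
$$F_t(e,u)-F_t(\tilde e,u)=M(e-\tilde e)\quad\text{for some }M\in\mathcal M_t.$$
This gives the second claim. The first follows by induction, taking $\tilde e=0$ and using $F_t(0,u)=B_tu$. ∎

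The lemma holds path by path, so $\tau$ may be any random time. We combine it with
$$|\zeta(d,\eta)-\zeta(\tilde d,\eta)|\le3(1+\eta^2)|d-\tilde d|\qquad(|d|,|\tilde d|\le1).\tag{15}$$

### Proof of Theorem 2

We first exhibit a good candidate $\xi_n$.

In (E), take the grid point nearest to $(\theta_0,x_0)$, where $x_0=(h_{1-r},\dots,h_0)$. By (13), $e_1\to0$. Put $\tau=1$.

In (F), take the grid point nearest to $\theta_0$. By assumption and (13), $e_t(\theta_0,x)\to0$ in probability. Since $(\Pi_t^*)$ is stationary, there is almost surely a finite $\tau$ with $|e_\tau(\theta_0,x)|\Pi_\tau^*<\epsilon$. By continuity, this inequality holds for all $\theta$ in a random neighbourhood of $\theta_0$.

In both cases $|u|=O(2^{-b_n})$ decays faster than any power of $n$. Lemma 9, (14) and (15) give $\sum_{t\le n}|\zeta(d_t(\xi_n),\eta_t)|=O(1)$ almost surely.

The minimizer $\hat\xi_n$ does at least as well as $\xi_n$. Applying Lemma 7 on $[1,m]$ and on $(m,n]$, we get for both versions
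$$n^{-1/2}\Psi_{[1,m]}(\hat\xi_n)+\Psi_{(m,n]}(\hat\xi_n)=O(\rho_n)\quad\text{a.s.}\tag{16}$$
By Lemma 8, $\psi(|\hat\theta_n-\theta_0|)=O(\rho_n/n)$. Both claims follow from the bounds on $\rho_n$. ∎

### Proof of Proposition 5

Stationarity and the sign constraints give $\sum_j\beta_{0j}<1$, so $g_t$ is bounded below by a constant. Equation (1) then bounds $g_t$ above by a stable autoregression driven by $|X_t|$. Hence $(e_t)$ is tight, and $\liminf|e_t|<\infty$ almost surely.

For $u=0$, $(e_t)$ is a Markov chain. Let $\pi(e)$ be its probability of converging to $0$ when started at $e$. By Lemma 9, $\pi\ge1/2$ near $0$.

When $\eta_t=0$, the map $F_t(\cdot,0)$ is the linear map $N+\beta_0\iota'$, whose spectral radius is less than one. So a long enough run of small enough innovations sends any given bounded set into that neighbourhood of $0$. Such a run has positive probability. Thus $\pi$ is bounded away from zero on bounded sets, and $\limsup\pi(e_t)>0$ almost surely. By Lévy's zero–one law, $\pi(e_t)\to1_{\{e_s\to0\}}$. Hence $e_t\to0$ almost surely. ∎

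## 4. Proof of Theorem 3

Let $D_t=\sum_{s<t}A_{t-1}\cdots A_{s+1}B_s$ be the stationary solution of $D_{t+1}=A_tD_t+B_t$. Then $\dot h_t=D_t'\iota$ and $\|D_t\|\le H_t$.

### Part (a)

Since $E(A_t\cdots A_1)^{\otimes2}=(E\,A_0\otimes A_0)^t$, the spectral condition is equivalent to $(M_2)$. This implies $EH_t^2<\infty$, so $J$ is finite. If $u'\dot h_t=0$ almost surely, then (2) gives $u'Z_t=0$, so $u=0$. Thus $J$ is positive definite.

Conversely, suppose $J$ is finite. Put $q_t(w)=E|A_{t-1}\cdots A_0w|^2$, and let $\mathcal S$ be the subspace $\{w:q_t(w)\to0\}$. We must show that $\mathcal S=\mathbb R^r$.

For a square-integrable random vector $w$, diagonalizing $Eww'$ shows that $Eq_t(w)\to0$ if and only if $w\in\mathcal S$ almost surely. Since $q_{t+1}(w)=Eq_t(A_0w)$, we get $A_0\mathcal S\subset\mathcal S$ almost surely. By (ID), the variables $1,\eta,|\eta|$ are linearly independent. Hence
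$$w\in\mathcal S\ \Longrightarrow\ Nw+w_1\beta_0,\ \ w_1\gamma_0,\ \ w_1\delta_0\in\mathcal S.\tag{17}$$

Take $u$ with $u_\beta=0$, so that $B_tu$ depends on $\eta_t$ only, and put $v_t=D_tu$. The first coordinate of $v_t$ is in $L^2$. Iterating
$$v_{t+1}=Nv_t+\big(\beta_0-\tfrac12\gamma_0\eta_t-\tfrac12\delta_0|\eta_t|\big)\iota'v_t+B_tu$$
$r$ times shows that $v_t\in L^2$, because $N^r=0$ and $v_t$ is independent of $\eta_t$.

Run the same recursion from an independent copy $\tilde v_0$ of $v_0$. Then $v_t-\tilde v_t=A_{t-1}\cdots A_0(v_0-\tilde v_0)\to0$ almost surely. The convergence also holds in $L^2$, since $v_t$ and $\tilde v_t$ have a fixed square-integrable law. So $v_0-\tilde v_0\in\mathcal S$ almost surely, and $v_0$ equals a deterministic vector $\bar v$ modulo $\mathcal S$.

By stationarity, $A_0\bar v+B_0u-\bar v\in\mathcal S$ almost surely. Comparing the coefficients of $\eta_0$ and $|\eta_0|$ gives
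$$u_\gamma-\tfrac12\bar v_1\gamma_0\in\mathcal S,\qquad u_\delta-\tfrac12\bar v_1\delta_0\in\mathcal S.\tag{18}$$
The pair $(u_\gamma,u_\delta)$ ranges over a space of dimension $2q\ge2$, so $\mathcal S\ne\{0\}$. By (17), shifting a nonzero element of $\mathcal S$ yields one with $w_1\ne0$. Hence $\gamma_0,\delta_0\in\mathcal S$. Then (18) gives $\iota\in\mathcal S$, and (17) gives $\beta_0\in\mathcal S$ and $N\mathcal S\subset\mathcal S$.

Every $A_t$ therefore acts on $\mathbb R^r/\mathcal S$ as the nilpotent map $N$. So $A_{r-1}\cdots A_0w\in\mathcal S$ for every $w$, and $q_{t+r}(w)\to0$. Thus $\mathcal S=\mathbb R^r$. ∎

### Part (b)

If $\eta$ has all moments and $J$ is finite, then (a) and continuity in $\kappa$ give $(M_\kappa)$ for some $\kappa>2$. So it suffices to prove the general statement. Its hypotheses imply $\kappa>2$ and $\nu>4$.

Choose $\sigma$ with $1/\kappa<\sigma<1/2-1/\nu$, and let $\mathcal U_n=\{|u|\le n^{-\sigma}\}$. Almost surely,

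* $\hat u=\hat\theta_n-\theta_0\in\mathcal U_n$ for large $n$, by Theorem 2;
* $n^{-\sigma}\max_{1\le t\le n+1}H_t\to0$;
* $\rho_n=O(n^{1/2-c})$.

**Step 1: the criterion started at the true state.** Let $\bar e_t(u)$ solve $\bar e_{t+1}=F_t(\bar e_t,u)$ with $\bar e_1=0$, and put $\bar d_t=\iota'\bar e_t$. Let $I=(m,n]$ in (E) and $I=[1,n]$ in (F), and set $\bar R(u)=\sum_{t\in I}\zeta(\bar d_t(u),\eta_t)$. We claim that, uniformly on $\mathcal U_n$,
$$\bar R(u)=\sqrt n\,u'S_n+\tfrac n2u'(J+o_P(1))u,\qquad S_n\Rightarrow\mathcal N(0,(E\eta^4-1)J).\tag{19}$$

For large $n$, Lemma 9 gives $|\bar e_t(u)|\le|u|H_t\le\epsilon$ for $u\in\mathcal U_n$ and $t\le n+1$. In this region $\partial_eF_t\in\mathcal M_t$ and $\|\partial_uF_t\|\le CY_t$, and all second and third derivatives of $F_t$ are bounded by $C(1+|\eta_t|)$. Differentiating the recursion gives $\|\nabla^j\bar e_t\|\le CH_t^{(j)}$ for $j=1,2,3$, where $H^{(1)}=H$ and
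$$H_t^{(2)}=\sum_{s<t}\Pi_{s+1,t}(1+|\eta_s|)H_s^2,\qquad H_t^{(3)}=\sum_{s<t}\Pi_{s+1,t}(1+|\eta_s|)\big(H_s^3+H_sH_s^{(2)}\big).$$
The three factors in each summand are independent. By (14), $EH_t^{(2)}<\infty$ and $E(H_t^{(3)})^{1/2}<\infty$.

The Hessian of the $t$-th term of $\bar R$ is
$$\mathsf H_t(u)=(1-\eta_t^2e^{-\bar d_t})\nabla^2\bar d_t+\eta_t^2e^{-\bar d_t}\nabla\bar d_t\nabla\bar d_t'.$$
On $\mathcal U_n$ it is bounded by the integrable variable $K_t=C(1+\eta_t^2)(H_t^{(2)}+H_t^2)$. It is also Lipschitz there, with a finite stationary constant $K_t'$. Hence, for any $\varepsilon>0$, the ergodic theorem gives
$$\limsup_n\frac1n\sum_{t\le n}\sup_{\mathcal U_n}\|\mathsf H_t(u)-\mathsf H_t(0)\|\le E\min(2K_0,\varepsilon K_0').$$
The right side tends to $0$ with $\varepsilon$.

At $u=0$, the terms $(1-\eta_t^2)\nabla^2\bar d_t(0)$ are uniformly integrable martingale differences, so their average tends to $0$ in $L^1$. Also $\dot h_t-\nabla\bar d_t(0)=(A_{t-1}\cdots A_1D_1)'\iota$ decays geometrically in $L^2$. Therefore $n^{-1}\sum_I\mathsf H_t(0)\to J$ in probability, and
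$$S_n:=n^{-1/2}\nabla\bar R(0)=n^{-1/2}\sum_{t\in I}(1-\eta_t^2)\dot h_t+o_P(1).$$
Taylor's formula and the central limit theorem for stationary ergodic martingale differences give (19).

Let $\theta_0+u^*$ be the grid point nearest to $\theta_0-n^{-1/2}J^{-1}S_n$. With probability tending to one, it lies in $\Theta$ and $u^*\in\mathcal U_n$. The next two steps show that
$$\bar R(\hat u)\le\bar R(u^*)+o_P(1).\tag{20}$$

**Step 2: proof of (20) for (F).** Take $\tau$ as in the proof of Theorem 2. For large $n$, Lemma 9 applies from time $\tau$ to all $u\in\mathcal U_n$. By (15), for $\tau\le t\le n$,
$$|\zeta(d_t,\eta_t)-\zeta(\bar d_t,\eta_t)|\le C(1+\eta_t^2)\Pi_{\tau,t},$$
and the right side is almost surely summable in $t$. For each fixed $t$, the difference converges uniformly on $\mathcal U_n$ to its value at $u=0$. So $R_{[1,n]}-\bar R$ converges, uniformly on $\mathcal U_n$, to a finite random variable that does not depend on $u$. This gives (20).

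**Step 3: proof of (20) for (E).** By (16), $\Psi_{[1,m]}(\hat\xi_n)=O(\sqrt n\rho_n)=o(m)$. So for each fixed $\varepsilon>0$, all but $o(m)$ times $t\le m$ have $|d_t(\hat\xi_n)|\le\varepsilon$.

For a large constant $K$, the ergodic theorem shows that a positive fraction of the times $\tau\le m/2$ satisfy $\Pi_\tau^*+\sum_{j=1}^rY_{\tau-j}\le K$. By (13), for large $n$ one of these times has $|e_\tau(\hat\xi_n)|\Pi_\tau^*\le\epsilon$. Lemma 9 and (14) now give
$$|R_{(m,n]}(\hat\xi_n)-\bar R(\hat u)|\le C\sum_{1\le s\le m/2}\ \sum_{t>m}(1+\eta_t^2)\Pi_{s,t}=o_P(1).$$
By Lemma 7, $n^{-1/2}R_{[1,m]}(\hat\xi_n)\ge-n^{-1/2}\rho_n\to0$. So the centred criterion $n^{-1/2}R_{[1,m]}+R_{(m,n]}$ is at least $\bar R(\hat u)-o_P(1)$ at $\hat\xi_n$.

Compare with $\xi^*=(\theta_0+u^*,x^*)$, where $x^*$ is the grid point nearest to $x_0$. With probability tending to one, Lemma 9 applies to $\xi^*$ with $\tau=1$. It gives $R_{(m,n]}(\xi^*)=\bar R(u^*)+o_P(1)$ and
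$$n^{-1/2}|R_{[1,m]}(\xi^*)|\le Cn^{-1/2}\sum_{t\le m}(1+\eta_t^2)(\Pi_{1,t}+|u^*|H_t)=O_P(n^{-1/2}+m/n).$$
This proves (20).

**Step 4: conclusion.** Since $J$ is positive definite, (19) and (20) give $\sqrt n\hat u=O_P(1)$. Completing the square then gives $\sqrt n\hat u=-J^{-1}S_n+o_P(1)$, which is the stated limit law.

In both versions $\tau\le m/2$ eventually. Lemma 9 and (14) therefore give
$$|d_{n+1}(\hat\xi_n)|\le\sum_{1\le s\le m/2}\Pi_{s,n+1}+|\hat u|H_{n+1}=O_P(n^{-1/2}).\qquad∎$$

## 5. Proof of Theorem 4

Here $A_t$ is a scalar. By (ID), $(\gamma_0,\delta_0)\ne0$, so the law of $A_t$ has a nonatomic part. Write $P_t=A_1\cdots A_t$. We show that an error in $\beta$ larger than $n^{-1/\kappa}$ is amplified during many rare episodes in which $|P_t|$ grows.

**A tilted law.** Let $\mathcal B$ be the set of values of $\eta$ with $|\eta|\le K$ and $|A|\ge1/K$. Take $K$ so large that $A$ is not almost surely constant on $\mathcal B$ and $E|A|^\kappa1_{\mathcal B}>1$. The convex function $s\mapsto E|A|^s1_{\mathcal B}$ is below $1$ for small $s>0$, because $\lambda<0$. So it equals $1$, with positive derivative, at some $\kappa'\in(0,\kappa)$.

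Under $\mathbb Q$, let $\eta_1,\eta_2,\dots$ be iid with law $|A|^{\kappa'}1_{\mathcal B}\,dP$. Then $E_{\mathbb Q}\log|A|>0$, and $S=\sum_{t\ge1}\beta_0^{t-1}/P_t$ converges absolutely. It satisfies $A_1S=1+\beta_0\tilde S$, where $\tilde S$ has the law of $S$. As $A_1$ is not constant, $S$ is not constant either.

Let $T=\min\{t:|P_t|\ge n^{1/\kappa}\}$ and $k_n=\lfloor\log^2n\rfloor$. For $w\in\mathbb R$, let $\mathcal E(w)$ be the event that $T\le k_n$, that $\eta_1,\dots,\eta_T\in\mathcal B$, and that
$$\sum_{t\le T}|P_t|^{-1}\le C,\qquad\Big|w+\sum_{t\le T}\beta_0^{t-1}/P_t\Big|\ge c.$$
Since $S$ is not constant, we can choose the constants so that $\inf_w\mathbb Q(\mathcal E(w))\ge c$ for large $n$. On this event $|P_T|\le Cn^{1/\kappa}$. Changing measure at the stopping time $T$ gives
$$\inf_wP(\mathcal E(w))\ge cn^{-\kappa'/\kappa}=cn^{5\sigma-1},\qquad\sigma:=(1-\kappa'/\kappa)/5.\tag{21}$$

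**One block.** Fix a candidate $\xi$ with $|u|\le n^{-\sigma}$ and $|u_\beta|>n^{-1/\kappa}$. Take a block of $k_n+2$ consecutive times, relabelled $0,\dots,k_n+1$, and condition on the innovations before it. We claim that
$$P\Big(\max_{1\le t\le k_n+1}|d_t|>n^{-\sigma}\ \Big|\ \mathcal F_{-1}\Big)\ge cn^{5\sigma-1}.\tag{22}$$

Build a second trajectory by replacing $\eta_0$ with an independent copy and keeping all other innovations. Let $\Delta$ denote differences between the two trajectories. Then $\Delta h_t=\beta_0^{t-1}\Delta h_1$, and $|\Delta h_1|\ge c$ with probability at least $c$. In that case put $w=\Delta d_1/(u_\beta\Delta h_1)$, which does not depend on $\eta_1,\eta_2,\dots$.

Suppose $\mathcal E(w)$ occurs and both trajectories satisfy $|d_t|\le n^{-\sigma}$ for $1\le t\le T+1$. The mean value theorem gives
$$\Delta d_{t+1}=M_t\Delta d_t+u_\beta\Delta h_t,\qquad M_t=A_t(1+O(n^{-\sigma}))\qquad(1\le t\le T).$$
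Hence $M_1\cdots M_t=P_t(1+o(1))$ uniformly for $t\le T$, and
$$\frac{\Delta d_{T+1}}{u_\beta\,\Delta h_1\,M_1\cdots M_T}=w+\sum_{t\le T}\frac{\beta_0^{t-1}}{P_t}+o(1).$$
The left side is $O(n^{-\sigma})$, while the right side has modulus at least $c/2$. This is impossible for large $n$. So on $\mathcal E(w)$ at least one trajectory exceeds $n^{-\sigma}$. The two trajectories have the same conditional law, so (21) gives (22).

**Many blocks.** The interval $(m,n]$ contains at least $n/(2\log^2n)$ disjoint blocks. By (22), the number of blocks containing a time with $|d_t|>n^{-\sigma}$ stochastically dominates a binomial variable of mean $cn^{5\sigma}/\log^2n$. By Chernoff's bound, this number is at least $n^{4\sigma}$ except with probability $\exp(-n^{4\sigma})$.

There are only $\exp(n^{o(1)})$ candidates. So almost surely, for large $n$, every candidate with $|u|\le n^{-\sigma}$ and $|u_\beta|>n^{-1/\kappa}$ has $\Psi_{(m,n]}\ge n^{2\sigma}$.

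On the other hand, Theorem 2 gives $|\hat u|\le n^{-\sigma}$ eventually, and (16) with Lemma 7 gives $\Psi_{(m,n]}(\hat\xi_n)\le n^{o(1)}$. Hence $|\hat\beta_n-\beta_0|\le n^{-1/\kappa}$ for all large $n$. ∎

## References

1. A. R. Barron and T. M. Cover (1991). Minimum complexity density estimation. *IEEE Transactions on Information Theory* 37.
2. F. Blasques, P. Gorgi, S. J. Koopman and O. Wintenberger (2018). Feasible invertibility conditions and maximum likelihood estimation for observation-driven models. *Electronic Journal of Statistics* 12. arXiv:1610.02863.
3. C. Francq, O. Wintenberger and J.-M. Zakoïan (2013). GARCH models without positivity constraints: exponential or log GARCH? *Journal of Econometrics* 177. arXiv:1211.2060.
4. H. Kesten (1973). Random difference equations and renewal theory for products of random matrices. *Acta Mathematica* 131.
5. G. G. Martinet and M. McAleer (2015). On the invertibility of EGARCH(p,q). Tinbergen Institute Discussion Paper 2015-022/III.
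6. K. McGoff and A. B. Nobel (2020). Empirical risk minimization and complexity of dynamical models. *Annals of Statistics* 48. arXiv:1611.06173.
7. D. B. Nelson (1991). Conditional heteroskedasticity in asset returns: a new approach. *Econometrica* 59.
8. A. Sorokin (2011). Non-invertibility in some heteroscedastic models. arXiv:1104.3318.
9. D. Straumann and T. Mikosch (2006). Quasi-maximum-likelihood estimation in conditionally heteroscedastic time series: a stochastic recurrence equations approach. *Annals of Statistics* 34.
10. O. Wintenberger (2013). Continuous invertibility and stable QML estimation of the EGARCH(1,1) model. *Scandinavian Journal of Statistics* 40. arXiv:1211.3292. See also the note by Blasques, Gorgi, Koopman and Wintenberger, Tinbergen Institute Discussion Paper 15-131/III.
11. P. Zaffaroni (2009). Whittle estimation of EGARCH and other exponential volatility models. *Journal of Econometrics* 151.
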